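\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\operatorname{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Pascal's triangle and two primes]{Equidistribution of binomial coefficients modulo products of two prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be any two distinct primes. We prove that the binomial coefficients exactly divisible by given powers of $p$ and $q$ become equidistributed, after these powers are removed, in the reduced residue classes modulo $(pq)^k$. The error term saves a power. This extends the theorem of Barat and Grabner on prime power moduli to all moduli with two prime factors. In particular, the last decimal digits $1$, $3$, $7$ and $9$ are asymptotically equally frequent in Pascal's triangle, each occurring $N^{1.2675\ldots+o(1)}$ times in the first $N$ rows. The main step converts a mean square estimate, taken over the translates of one Sierpi\'nski set against another, into an estimate for every single translate.
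\end{abstract}
\maketitle

\section{Introduction}
Kummer~\cite{K} found that the exponent $\nu_p\binom{a+b}a$ of a prime $p$ in a binomial coefficient counts the carries in the base-$p$ addition of $a$ and $b$. Much is known as a result about Pascal's triangle modulo powers of one prime. Fine~\cite{F} counted the entries of a row that are not divisible by $p$. The entries exactly divisible by $p^j$ are counted by polynomials in the numbers of occurrences of digit blocks, whose coefficients were determined by Spiegelhofer and Wallner~\cite{SW}. For the distribution modulo $p$ see~\cite{GW,BbG}, and for a survey see~\cite{G}.

Almost all entries are divisible by any given integer~\cite{Si}, so questions on nonzero residues concern thin subsets of the triangle. For one prime they are answered by the following result, in which
\[d_p=\frac{\log (p(p+1)/2)}{\log p}.\]

\begin{theorem*}[Barat--Grabner~\cite{BG}]
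Fix $j\geq0$ and $k\geq1$. The first $N$ rows contain $N^{d_p+o(1)}$ entries exactly divisible by $p^j$. Their quotients by $p^j$ are asymptotically equidistributed in the reduced classes modulo $p^k$.
\end{theorem*}

With two primes, carries in two bases must be controlled at once. Rowland~\cite{R} pointed out the lack of progress for composite moduli. Recently Jelinek~\cite{J} gave the first nontrivial upper bound for the number of entries coprime to $6$. It saves a power of $\log N$ over the number $N^{1.58\ldots}$ of odd entries, while the exponent he predicts is $d_2+d_3-2=1.2158\ldots$. We are not aware of any published result on how these entries divide between the classes $1$ and $5$.

Our main theorem, stated precisely in Section~\ref{sec:main}, covers every pair of primes.

\begin{theorem*}
Let $p\neq q$ be primes, and fix $j_p,j_q\geq0$ and $k\geq1$. The first $N$ rows contain $N^{d_p+d_q-2+o(1)}$ entries exactly divisible by $p^{j_p}$ and by $q^{j_q}$. Their quotients by $p^{j_p}q^{j_q}$ are equidistributed in the reduced classes modulo $(pq)^k$, with a power saving in the relative error.
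\end{theorem*}

\begin{corollary*}
Among the binomial coefficients coprime to $10$, each of the $4\cdot10^{k-1}$ possible strings of $k$ final decimal digits has the same limiting frequency. Among those coprime to $6$, the classes $1$ and $5$ modulo $6$ each have limiting frequency $1/2$.
\end{corollary*}

\begin{notation}
We write $\N=\{0,1,\ldots\}$ and $\e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to $\Z$. For $x=(a,b)\in\N^2$ we put $B(x)=\binom{a+b}a$. The \emph{digits} of $x$ are the pairs of digits of $a$ and $b$. The distinct primes $p$ and $q$ are fixed, and
\[s=d_p+d_q-2.\]
As $d_2=1.5849\ldots$, $d_3=1.6309\ldots$, $d_5=1.6826\ldots$ and $d_p$ increases with $p$, we have $s>1.21$. Implied constants may depend on all fixed parameters.
\end{notation}

\noindent\textit{Plan of the paper.}
Section~\ref{sec:digits} recalls the facts on one base that we need, and Section~\ref{sec:method} relates our method to earlier work. In Section~\ref{sec:results} we state the intermediate results and deduce the main theorem. The remaining proofs are in Section~\ref{sec:proofs}.

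\subsection{Carries and the $p$-free part}\label{sec:digits}
Put
\[D_p=\{(a,b)\in\N^2:a+b<p\},\qquad G_p(n)=\Bigl\{\sum_{0\leq i<n}x_ip^i:x_i\in D_p\Bigr\}.\]
Then $|D_p|=p^{d_p}$, and by Kummer's theorem $G_p(n)$ is the set of $x\in[0,p^n)^2$ with $p\nmid B(x)$. On $\F_p^2$ we have
\begin{equation}\label{eq:saw}
1_{D_p}(a,b)=\frac{p+1}{2p}-\sigma(a)-\sigma(b)+\sigma(a+b),\qquad \sigma(a)=\Bigl\{\frac ap\Bigr\}-\frac{p-1}{2p}.
\end{equation}
The function $\sigma$ has mean zero, and its Fourier coefficient at $0<h<p$ has modulus $1/(2p\sin(\pi h/p))$.

Let $\gamma(n)$ be the product of the integers in $[1,n]$ prime to $p$. As in~\cite{G}, the $p$-free part of $B(a,b)$ equals
\begin{equation}\label{eq:free}
\prod_{l\geq0}\frac{\gamma(\lfloor a/p^l\rfloor+\lfloor b/p^l\rfloor+c_l)}{\gamma(\lfloor a/p^l\rfloor)\,\gamma(\lfloor b/p^l\rfloor)},
\end{equation}
where $c_l\in\{0,1\}$ is the carry entering position $l$. Since $\gamma(n+p^e)\equiv\gamma(p^e)\gamma(n)\pmod{p^e}$, the $l$-th factor modulo $p^e$ depends only on $c_l$ and on the digits at positions $l,\ldots,l+e-1$.

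\subsection{Intersections in two bases}\label{sec:method}
We need cancellation in a sum over $G_p(n)\cap G_q(m)$. Upper bounds for intersections of this kind are the subject of Furstenberg's slicing conjecture, proved by Shmerkin~\cite{Sh} and Wu~\cite{Wu}. We use the higher-dimensional theorem of Corso and Shmerkin~\cite{CS}. It concerns positive measures and by itself gives no cancellation. Splitting the digits into two groups, as in~\cite{Sh14}, does give cancellation in mean square over the translates of one of the two sets. Pascal's triangle, however, corresponds to one particular translate.

To reach it, we show that a set of exceptional translates shrinks when the number of digits is doubled, and disappears after boundedly many doublings. This comes from counting triples of points, in the manner of K\H ov\'ari, S\'os and Tur\'an. It works once the mean square saving exceeds an explicit threshold, and we verify this for all primes. The verification uses shifting and gap counting, in the spirit of the work of Garaev, Luca and Shparlinski on factorials~\cite{GLS}.

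We also need a matching lower bound for the number of entries. For this we combine the doubling argument with an average over slopes, as in Kaufman's proof of Marstrand's projection theorem. Crossing edges of the two Sierpi\'nski sets then play the part of Newhouse's gap lemma.

\section{Results}\label{sec:results}
\subsection{The main theorem}\label{sec:main}
Fix $j_p,j_q\geq0$ and define
\[\mathcal A(N)=\{(a,b)\in\N^2:a+b<N,\ \nu_p(B(a,b))=j_p,\ \nu_q(B(a,b))=j_q\}.\]
For $x\in\mathcal A(N)$ let $B^*(x)=B(x)/(p^{j_p}q^{j_q})$.

\begin{theorem}\label{thm:main}
We have $|\mathcal A(N)|=N^{s+o(1)}$. There is $\eta=\eta(p,q)>0$ such that, for every $k\geq1$ and every $r$ coprime to $pq$,
\[\#\{x\in\mathcal A(N):B^*(x)\equiv r\bmod (pq)^k\}=\frac{|\mathcal A(N)|}{\varphi((pq)^k)}\bigl(1+O(N^{-\eta})\bigr).\]
\end{theorem}

The theorem rests on two propositions.

\begin{proposition}\label{prp:upper}
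We have $|\mathcal A(N)|\leq N^{s+o(1)}$. There is $\eta=\eta(p,q)>0$ such that every nonprincipal character $\chi$ modulo $(pq)^k$ satisfies
\[\sum_{x\in\mathcal A(N)}\chi(B^*(x))\ll N^{s-\eta}.\]
\end{proposition}

\begin{proposition}\label{prp:lower}
We have $|\mathcal A(N)|\geq N^{s-o(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By orthogonality of characters and Proposition~\ref{prp:upper}, the absolute error is $O(N^{s-\eta})$. By Proposition~\ref{prp:lower}, this is $O(|\mathcal A(N)|N^{-\eta/2})$.
\end{proof}

Together with~\cite{BG}, this describes all nonzero classes. Let $C(N;r,m)$ be the number of entries congruent to $r$ modulo $m$ in the first $N$ rows.

\begin{corollary}
Let $m=p^aq^b$. If $p^a\nmid r$ and $q^b\nmid r$, then $C(N;r,m)=N^{s+o(1)}$, and $C(N;r,m)\sim C(N;r',m)$ whenever $\gcd(r',m)=\gcd(r,m)$. If $p^a\nmid r$ and $q^b\mid r$, then
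\[C(N;r,m)=C(N;r,p^a)+O(N^{s+o(1)}).\]
\end{corollary}
\begin{proof}
In the first case the congruence prescribes both valuations and a reduced class for $B^*$ modulo $m/\gcd(r,m)$. In the second case, the entries counted by $C(N;r,p^a)$ but not by $C(N;r,m)$ have $\nu_p<a$ and $\nu_q<b$.
\end{proof}

\begin{remark}
We do not determine the factor $N^{o(1)}$ in $|\mathcal A(N)|$, and we make no claim for moduli with three or more prime factors.
\end{remark}

\subsection{From a mean square to a single translate}
A \emph{window of size $R$} is a triple $W=(n,m,\theta)$ with $p^n\asymp q^m\asymp R$ and \emph{slope} $\theta\asymp1$. Its \emph{elements} are the pairs $\omega=(x,y)\in G_p(n)\times G_q(m)$, of which there are $\asymp R^{2+s}$. We write $\omega\in W$ and
\[z(\omega)=x-\theta y.\]
Estimates are for $R\to\infty$, and are uniform once the constants in $\asymp$ are fixed.

A window of size $R_1R_2$ splits into a lower window $(n_1,m_1,\theta)$ of size $R_1$ and an upper window $(n-n_1,m-m_1,\theta q^{m_1}/p^{n_1})$ of size $R_2$. Then $z(\omega)=z(\omega_1)+p^{n_1}z(\omega_2)$.

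\begin{proposition}\label{prp:flat}
Let $I,J\subseteq\Z$ be periodic sets of densities $\alpha,\beta$, with $\alpha d_p+\beta d_q>2$. Choose $(x,y)$ uniformly among the elements of a window of size $R$ for which the digits of $x$ vanish outside $I$ and those of $y$ vanish outside $J$. Let $\nu$ be the law of $z(x,y)$, and let $Q$ range over the squares of the unit grid.
\begin{enumerate}
\item[(a)] If $\alpha(d_p-1)+\beta(d_q-1)>1$, then $\max_Q\nu(Q)\leq R^{-2+o(1)}$.
\item[(b)] If $\alpha+\beta\geq5/4$, then $\sum_Q\nu(Q)^2\leq R^{-2+o(1)}$.
\end{enumerate}
\end{proposition}

In particular, for fixed $C$ and uniformly in $t\in\R^2$,
\begin{equation}\label{eq:slice}
\#\{\omega\in W:|t-z(\omega)|\leq C\}\leq R^{s+o(1)}.
\end{equation}

For $\mathbf x=(x,x',x'')\in D_p^3$, let $c_p(\mathbf x)$ be the number of $t\in\F_p^2$ such that $x+t$, $x'+t$ and $x''+t$ all lie in $D_p$ modulo $p$. Define $\delta_p$ and $\Delta$ by
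\[\frac1{|D_p|^3}\sum_{\mathbf x\in D_p^3}\log c_p(\mathbf x)=(3d_p-4+\delta_p)\log p,\qquad \Delta=\delta_p+\delta_q.\]
Thus $\delta_p\geq0$ is the amount by which the base-$p$ entropy of $(x'-x,x''-x)\bmod p$ falls short of $4$.

\begin{lemma}\label{lem:delta}
Every prime $p$ satisfies $\delta_p<0.088$ and $p^{\delta_p}\leq19/15$.
\end{lemma}

Call a window of size $R$ and slope $\theta$ \emph{$\eta$-good} if $\|b\theta\|\geq R^{-1-\eta}$ for all integers $1\leq b\leq R^{1-\eta}$. The next proposition is the central step.

\begin{proposition}\label{prp:avoid}
For every $\kappa>\Delta$ there are $K\geq1$ and $\eta>0$ with the following property. Let $W$ be a window of size $R^{2^K-1}$ that splits, from the bottom up, into $\eta$-good windows of sizes $R,R^2,R^4,\ldots,R^{2^{K-1}}$. Let $g:\R^2\to[0,R^\eta]$ be supported in a fixed ball, and suppose that
\[\sum_Q\sup_Qg^2\leq R^{2-\kappa},\]
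where $Q$ ranges over the grid squares of side $1/R$. Then, for every $t\in\R^2$,
\[\sum_{\omega\in W}g(t-z(\omega))\ll R^{(2^K-1)s-\eta}.\]
\end{proposition}

\subsection{Cancellation in one base}
Put
\[\rho_2=2/3,\qquad\rho_3=\sqrt{3/4},\qquad\rho_5=\sqrt{2/3},\qquad\rho_p=0.854\,p^{-1/17}\quad(p\geq7).\]

\begin{proposition}\label{prp:block}
Let $\chi$ be a primitive character modulo $p^e$, where $e\geq1$. Let $L$ consecutive digits of $x$ range over $D_p$, the other digits being fixed. Assume that no carry enters or leaves a position within distance $e$ of these digits. Then, uniformly in $\xi\in\R^2$ and in the fixed digits,
\[\sum_x\chi\bigl(B(x)p^{-\nu_p(B(x))}\bigr)\e(\xi\cdot x)\ll_{p,e}(\rho_p|D_p|)^L.\]
\end{proposition}

We shall apply this to a proportion $\tau_p$ of the digits, where $\tau_3=7/10$ and $\tau_p=3/4$ for $p\neq3$. The densities $\alpha=1-\tau_p$ and $\beta=1$ satisfy the hypotheses of Proposition~\ref{prp:flat}(b) for all $q\neq p$. The resulting saving exceeds the threshold:
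\begin{equation}\label{eq:threshold}
\kappa_p\coloneqq\frac{2\tau_p\log(1/\rho_p)}{\log p}>\Delta.
\end{equation}
Indeed, for $p\leq5$ we have $\kappa_p>0.18>\Delta$. For $p\geq7$ use Lemma~\ref{lem:delta} together with $\frac32\log(1/0.854)>\log(19/15)$ and $3/34>0.088$.

\subsection{Typical slopes}
Let $X=\sum_{i\geq1}X_ip^{-i}$ and $Y=\sum_{i\geq1}Y_iq^{-i}$, where all digits are independent and uniform on $D_p$ and $D_q$ respectively. For $\theta>0$ put $Z^\theta=X-\theta Y$. Let $Z_n^\theta$ be the same expression with $X$ truncated after $n$ digits and $Y$ after $m(n)=\lfloor n\log p/\log q\rfloor$ digits. For $\phi\in C_c^\infty(\R^2)$ set
\[f^\theta_{n,\phi}(t)=p^{2n}\,\E\,\phi\bigl(p^n(t-Z_n^\theta)\bigr).\]

\begin{proposition}\label{prp:density}
Fix $\psi\in C_c^\infty(\R^2)$ with $\psi\geq0$ and $\int\psi=1$. The following hold for almost every $\theta>0$.
\begin{enumerate}
\item[(a)] $Z^\theta$ has a continuous density $f^\theta$, and $f^\theta_{n,\psi}\to f^\theta$ uniformly.
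\item[(b)] For every $(\xi,\zeta)\in\R^2$ there are $i,j\in\Z$ with $f^\theta(\xi-i,\theta(j-\zeta))>0$.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{sec:proofs}
We first state the case of the theorem of Corso and Shmerkin that we use~\cite[Lemma~1.5, Theorem~1.9 and Section~1.7]{CS}.

Let $T$ be an irrational rotation of a circle, let $0<\lambda<1$, and let $d\in\{1,2\}$. Let $\Lambda(\theta)$ be a piecewise continuous family of probability measures on a bounded subset of $\R^d$, with boundedly many atoms. This \emph{model} generates the laws $\mu_\theta$ of $\sum_{n\geq0}\lambda^nZ_n$, where the $Z_n$ are independent with laws $\Lambda(T^n\theta)$. It is \emph{exponentially separated} if, for almost every $\theta$, there is a $C$ such that for infinitely many $n$ distinct choices of $Z_0,\ldots,Z_{n-1}$ give partial sums at distance at least $\lambda^{Cn}$. Write $h_r$ for R\'enyi entropy of order $r>1$.

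\begin{theorem*}[Corso--Shmerkin]
The $L^r$-dimension of $\mu_\theta$ has the same value $\mathfrak d$ for almost every $\theta$. Uniformly in all $\theta$, we have $\sum_Q\mu_\theta(Q)^r\leq R^{-(r-1)\mathfrak d+o(1)}$, the sum being over the grid cubes of side $1/R$.

Suppose that the model is exponentially separated. Suppose also that either $d=1$ and $\mathfrak d<1$, or $d=2$ and $\mathfrak d<1+\mathfrak d_\pi$ for every projection $\pi$ to a line, where $\mathfrak d_\pi$ belongs to the projected model. Then $\mathfrak d$ is the mean of $h_r(\Lambda(\theta))/\log(1/\lambda)$ for Haar measure.
\end{theorem*}

\begin{proof}[Proof of Proposition~\ref{prp:flat}]
For an integer $r\geq2$ define $\gamma_p(r)$ by
\[p^{-(r-1)\gamma_p(r)}=\sum_{i=1}^p(i/|D_p|)^r.\]
Then $\gamma_p(r)\geq d_p-1$. For $r=2$ the sum is $2(2p+1)/(3p(p+1))$, which gives $\gamma_p(2)>4/5$. It therefore suffices to show that
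\begin{equation}\label{eq:Lr}
\alpha\gamma_p(r)+\beta\gamma_q(r)>1\quad\Longrightarrow\quad\sum_Q\nu(Q)^r\leq R^{-2(r-1)+o(1)}.
\end{equation}
Part (a) follows on letting $r\to\infty$, and part (b) is the case $r=2$.

By symmetry assume $p<q$. Let $\ell$ be a common period of $I$ and $J$, and put $A=p^\ell$, $A'=q^\ell$. Let $U$ be uniform on the elements of $G_p(\ell)$ with digits supported in $I$. Define $V$ likewise from $q$ and $J$. Let $T$ be multiplication by $A$ on the circle $\R_{>0}/(A')^{\Z}$, represented by $[1,A')$, and let $\lambda=1/A$. Take $\Lambda(\theta)$ to be the law of $U-\theta V$ if $\theta<A$, and the law of $U$ otherwise. Up to the first term of the second series, $\mu_\theta$ is the law of
\[\sum_{n\geq0}U_nA^{-n}-\theta\sum_{n\geq0}V_n(A')^{-n}.\]
After rescaling, $\nu$ differs from some $\mu_\theta$ by boundedly many leading digits and a displacement $O(1/R)$. Such changes alter the sums of $r$-th powers by bounded factors. So we must prove $\mathfrak d=2$. For the same reason, $\mathfrak d$ and $\mathfrak d_\pi$ do not depend on the period $\ell$ chosen.

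We claim that $\mathfrak d_\pi=1$ for every nonzero linear form $\pi$. First let the kernel of $\pi$ have irrational slope. A difference of two partial sums of length $n$ has the form
\[\pi(x)A^{-n}-\theta\pi(y)(A')^{-m},\]
where $(A')^m\asymp A^n$ and the vectors $x,y\in\Z^2$ are $O(A^n)$ and not both zero. By the theory of continued fractions, there are infinitely many $n$ such that $|\pi(x)|\gg A^{-n}$ for all nonzero $x$ of this size. For these $n$, the set of $\theta$ for which some difference is smaller than $A^{-10n}$ has measure $O(A^{-4n})$. The Borel--Cantelli lemma gives exponential separation. If $\mathfrak d_\pi<1$, the theorem would give $\mathfrak d_\pi=\alpha d_p+\beta d_q$, which is absurd. The same argument proves exponential separation for the planar model, and for any model on the line in which $U,V$ are replaced by digits in the bases $A,A'$.

In the remaining case we may take $\pi(a,b)=ua+vb$ with coprime integers $u,v$. By~\eqref{eq:saw}, the image modulo $p$ of a uniform element of $D_p$ is either uniform or has the probabilities $i/|D_p|$, $1\leq i\leq p$. Write $\pi(U)=U'+AU''$ with $0\leq U'<A$. Expose the digits of $r$ independent copies of $U$ from the bottom up. At a position in $I$, H\"older's inequality bounds the conditional probability that the next digits of all copies of $U'$ agree by $p^{-(r-1)\gamma_p(r)}$. Hence $h_r(U')\geq\alpha\gamma_p(r)\log A$. Decompose $\pi(V)$ in the same way. By the hypothesis of~\eqref{eq:Lr} and the theorem, the model built from $U',V'$ has dimension $1$.

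Each of $U'',V''$ takes $O_\pi(1)$ values, independently of $\ell$. The law of a projected partial sum of length $n$ is therefore bounded by a sum of $O_\pi(1)^n$ translates of the corresponding law for $U',V'$. Thus $\mathfrak d_\pi\geq1-O(1/\ell)$, and letting $\ell\to\infty$ proves the claim.

If $\mathfrak d<2$, the planar case of the theorem now applies and gives $\mathfrak d=\alpha d_p+\beta d_q>2$. Hence $\mathfrak d=2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delta}]
For $t\in\F_p^2$ put $r(t)=p^2|D_p\cap(D_p+t)|/|D_p|^2$. Jensen's inequality gives $p^{\delta_p}\leq p^{-2}\sum_tr(t)^3$. The function $r$ has mean $1$ and maximum $2p/(p+1)$. By~\eqref{eq:saw}, its variance is
\[V=\frac3{(p+1)^4}\sum_{h=1}^{p-1}\frac1{\sin^4(\pi h/p)}=\frac{(p-1)(p^2+11)}{15(p+1)^3}\leq\frac1{15}.\]
Consequently
\[p^{\delta_p}\leq1+\Bigl(3+\frac{p-1}{p+1}\Bigr)V\leq\frac{19}{15}.\]
The last bound gives $\delta_p<0.084$ for $p\geq17$, and the middle one does so for $p=7,11,13$.

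For $p=5$, the size of $D_5\cap(D_5+t)$ is $15$ once, and $11$, $9$, $8$, $7$ six times each. Jensen's inequality then gives $\delta_5<0.085$. For $p=3$, the function $c_3$ takes the values $6,4,3,2$ on $6,72,54,84$ triples, so $\delta_3<0.069$. Finally $c_2$ takes the values $3,2,1$ on $3,18,6$ triples, so $\delta_2=0.0878\ldots$.
\end{proof}

Proposition~\ref{prp:avoid} comes from iterating the following lemma.

\begin{lemma}\label{lem:triples}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $W$ be an $\eta$-good window of large size $R$. Let $U$ be a subset of a fixed ball, covered by at most $R^{2-u}$ squares of side $1/R$. Then
\[T=\bigl\{t\in\R^2:\#\{\omega\in W:t-z(\omega)\in U\}\geq R^{s-\eta}\bigr\}\]
is covered by at most $R^{4-3u+\Delta+2\eps}$ squares of side $1/R$.
\end{lemma}
\begin{proof}
For a triple $(\omega,\omega',\omega'')$ of elements of $W$, let $c$ be the product of the numbers $c_p$ over the digit triples of $(x,x',x'')$ and of the numbers $c_q$ over those of $(y,y',y'')$. For a uniformly random triple, $\log c$ has mean $(3s-2+\Delta)\log R+O(1)$. Call a triple \emph{typical} if $c\leq R^{3s-2+\Delta+\eps}$.

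Fix the four differences $x'-x$, $x''-x$, $y'-y$, $y''-y$. Once the lower digits are chosen, the differences of the next base-$p$ digits are determined modulo $p$. There are exactly $c_p$ digit triples with these differences, and they all have the same value of $c_p$. The same holds in base $q$. By induction on the positions, $\sum1/c\leq1$ over the triples with the given differences. Hence
\begin{equation}\label{eq:kraft}
\text{at most $R^{3s-2+\Delta+\eps}$ typical triples have given differences.}
\end{equation}

Let $t\in T$ and $S_t=\{\omega:t-z(\omega)\in U\}$. We claim that at least half of $S_t^3$ is typical if $\eta$ is small. Divide the positions into twenty groups, according to the base and to the residue modulo $10$. Prescribing the digits in one group amounts to translating $t$ and setting those digits to zero. So Proposition~\ref{prp:flat}(a), with densities $9/10$ and $1$, shows that the law of these digits on $S_t$ is at most $R^{\eta+o(1)}$ times the uniform law. Under the uniform law on triples, Hoeffding's inequality shows that the contribution of the group to $\log c$ exceeds its mean by $(\eps/40)\log R$ with probability at most $R^{-a\eps^2}$, where $a=a(p,q)>0$. On $S_t^3$ this probability is at most $R^{3\eta-a\eps^2+o(1)}$, and the claim follows.

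Let $T'$ be a maximal $1/R$-separated subset of $T$. We count the pairs consisting of a point $t\in T'$ and a typical triple in $S_t^3$. There are at least $\frac12|T'|R^{3s-3\eta}$ of them.

For an upper bound, first choose the three squares containing $t-z(\omega)$, $t-z(\omega')$ and $t-z(\omega'')$. This can be done in at most $R^{6-3u}$ ways, and it determines $z(\omega')-z(\omega)$ and $z(\omega'')-z(\omega)$ up to $O(1/R)$. Each of their four coordinates has the form $a_0-\theta b_0$ with integers $a_0,b_0=O(R)$. While $b_0$ stays in an interval of length $R^{1-\eta}$, these numbers are $R^{-1-\eta}$-separated. Thus there are $O(R^{8\eta})$ choices for the four differences. Next choose the triple, using~\eqref{eq:kraft}. This leaves $O(1)$ choices for $t$. Comparing the two counts gives
\[|T'|\ll R^{4-3u+\Delta+\eps+11\eta},\]
which suffices if $\eta<\eps/12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:avoid}]
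Choose $\eps>0$ with $u_0\coloneqq\kappa-2\eps>\Delta+3\eps$. The sequence $u_i=(3u_{i-1}-\Delta-3\eps)/2$ tends to infinity; fix $K\geq1$ with $u_K>2$. Let $\eta_0$ be given by Lemma~\ref{lem:triples}, and take $\eta=\min(\eps,\eta_0)/3$. The set $U_0=\{g>R^{-\eps}\}$ is covered by at most $R^{2-u_0}$ squares of side $1/R$. By~\eqref{eq:slice}, the values of $g$ outside $U_0$ make an acceptable contribution.

Let $W_i=(n_i,m_i,\theta_i)$ be the part of $W$ of size $R_i=R^{2^{i-1}}$. Inductively, let $T_i$ be the set obtained from $U_{i-1}$, $W_i$ and $\eta_0$ in Lemma~\ref{lem:triples}, and put $U_i=p^{-n_i}T_i$. Then $U_i$ lies in a fixed ball and is covered by at most $R_{i+1}^{2-u_i}$ squares of side $1/R_{i+1}$. In particular $T_K$ is empty.

For $\omega=(\omega_1,\ldots,\omega_K)$ define, from the top down,
\[t_K=p^{-n_1-\cdots-n_{K-1}}t,\qquad v_i=t_i-z(\omega_i),\qquad t_{i-1}=p^{n_{i-1}}v_i.\]
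Then $v_1=t-z(\omega)$. Suppose that $v_1\in U_0$, which forces all $v_i$ to be bounded. Let $i$ be the largest index with $v_i\in U_{i-1}$. Then $t_i\notin T_i$. Thus, given the higher components, there are fewer than $R_i^{s-\eta_0}$ choices for $\omega_i$. By~\eqref{eq:slice}, each other $\omega_j$ has at most $R_j^{s+o(1)}$ choices, given the components above it. Summing over $i$ and using $g\leq R^\eta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:block}]
Write $D=D_p$.

\emph{The case $e=1$.} Here $p\geq3$, and by~\eqref{eq:free} the sum factors over the digits. Put $F(x)=\chi(B(x))\e(\xi\cdot x)$ on $D$, and $F=0$ elsewhere on $\Z^2$. We need $|S|\leq\rho_p|D|$ for $S=\sum_xF(x)$. Let $C(t)=\sum_xF(x+t)\overline{F(x)}$.

For $t=(1,0)$, $(0,1)$ and $(1,-1)$, taking quotients of neighbouring binomial coefficients gives
\[|C(t)|=\Bigl|\sum_{1\leq u\leq v<p}\chi(v/u)\Bigr|=\frac{p-1}2.\]
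The last equality holds because $(u,v)\mapsto(p-u,p-v)$ reverses the order and preserves the summand. Now $3S$ is the sum of $F(a,b)+F(a-1,b)+F(a,b-1)$ over $|D|+p+1$ points. By Cauchy--Schwarz, $9|S|^2\leq3(|D|+p+1)(|D|+p-1)$, and so
\[\frac{|S|}{|D|}\leq\frac1{\sqrt3}\cdot\frac{p+3}{p+1}.\]
This is at most $\rho_p$ for $p=3,5$. The same holds for $7\leq p\leq700$: the product of the right side with $p^{1/17}$ is log-convex in $\log p$, and is below $0.852$ at both endpoints.

Let $p>700$. For $1\leq h<p$ put $f(n)=\chi((n+1)\cdots(n+h))$. Then
\[|C(h,0)|=\Bigl|\sum_{(a,b)\in D}f(a+b)\overline{f(a)}\Bigr|.\]
By~\eqref{eq:saw}, the moduli of the Fourier coefficients of $1_D$ have sum at most $0.51+\frac3\pi\log(4p/\pi)\leq1.1\log p$. Weil's bound states that $|\sum_{n\bmod p}f(n)\e(cn/p)|\leq h\sqrt p$ for all integers $c$. Therefore $|C(h,0)|\leq1.1h^2p\log p$. Van der Corput's inequality with $M$ horizontal shifts yields
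\[\frac{|S|^2}{|D|^2}\leq\Bigl(1+\frac{2(M-1)}p\Bigr)\Bigl(\frac1M+\frac{0.37M^2\log p}p\Bigr).\]
With $y=p^{1/4}>5.14$ and $M=\lceil y\rceil$, this is at most
\[\frac1y\Bigl(1+\frac2{y^3}\Bigr)\Bigl(1+1.48\Bigl(1+\frac1y\Bigr)^2\frac{\log y}y\Bigr)<1.7p^{-1/4}<\rho_p^2.\]

\emph{The case $e\geq2$.} Let $H_n=\sum_{i=1}^n1/i\in\F_p$ for $0\leq n<p$, and define $v:D\to\F_p^2$ by
\[v(a,b)=(H_{a+b}-H_a,\;H_{a+b}-H_b).\]
By primitivity, $\chi(1+p^{e-1}u)=\e(cu/p)$ for some $c\not\equiv0\pmod p$. Moreover, modulo $p^e$,
\[\gamma(n+p^{e-1}u)\equiv\gamma(p^{e-1}u)\gamma(n)\Bigl(1+p^{e-1}u\bigl(H_{n\bmod p}+\lfloor n/p\rfloor H_{p-1}\bigr)\Bigr).\]
In the absence of carries, the value of $\chi$ at the $l$-th factor of~\eqref{eq:free} therefore has the form
\[\Phi(x_l,\ldots,x_{l+e-2})\,\Psi(x_{l+1},\ldots,x_{l+e-1})\,\e\bigl(c\,x_{l+e-1}\cdot v(x_l)/p\bigr),\]
with $|\Phi|=|\Psi|=1$. Summing over $x_l$ defines an operator on $\ell^2(D^{e-1})$. Up to unitary factors, it is a direct sum of copies of the matrix $(\e(c\,y\cdot v(x)/p))_{y,x\in D}$. By Parseval's identity its norm is at most $p\sqrt\mu$, where $\mu$ is the size of the largest fibre of $v$. For $L\geq e$ our sum is a matrix coefficient of a product of $L-e+1$ such operators, between two vectors with unimodular entries. It remains to prove
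\begin{equation}\label{eq:mu}
4\mu/(p+1)^2\leq\rho_p^2.
\end{equation}
For $p=2$ and $p=3$ one finds $\mu=1$ and $\mu=3$, as required.

Let $m_h$ be the number of $0\leq u<p-h$ with $H_{u+h}=H_u$. Such $u$ are roots of the derivative of $(u+1)\cdots(u+h)$, so $m_h\leq h-1$. If $(a,b)$ and $(a+h,b)$ lie in the same fibre, then both $a$ and $a+b$ are counted by $m_h$. The line $b=0$ contains at most $r$ points of a fibre, where $r$ is the largest multiplicity of a value of $H$. Counting on each horizontal line, we get
\[\mu\leq r+p-1+\sum_h\binom{m_h}2.\]
Since $H_{p-1-n}=H_n$ for odd $p$, this gives the following bounds, all of which imply~\eqref{eq:mu}.
\[\begin{array}{c|l|c|c|c}
p&H_0,\ldots,H_{(p-1)/2}&r&\sum\binom{m_h}2&\mu\leq\\\hline
5&0,1,4&2&0&6\\
7&0,1,5,3&2&0&8\\
11&0,1,7,0,3,1&4&5&19\\
13&0,1,8,4,1,9,7&4&2&18\\
17&0,1,10,16,12,2,5,10,8&4&2&22\\
19&0,1,11,5,10,14,11,3,15,13&4&6&28
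\end{array}\]

For larger $p$, let $g_h$ be the number of gaps of length $h$ between consecutive points of a fibre on horizontal lines. Then $g_h\leq\binom{m_h+1}2\leq\binom h2$ and $\sum hg_h\leq p(p-1)/2$. For every integer $M\geq1$, the largest fibre thus satisfies
\[\mu\leq p+\sum_hg_h\leq p+\frac{p(p-1)}{2M}+\frac1M\binom{M+1}4.\]
Taking $M=7$ gives $\mu\leq69$ for $p=23$ and $\mu\leq97$ for $p=29$, which suffices. For $p\geq31$ take $M=\lceil y\rceil$ with $y=\sqrt{2p}$. Then
\[\frac{4\mu}{p^2}\leq\frac8{3y}+\frac{26}{3y^2}<0.48\sqrt{31/p}<\rho_p^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:upper}]
Let $M=N^{1-\eps}$ with $0\leq\eps<1/2$, and choose $p^n\asymp q^m\asymp M$. For $x$ with $\nu_p(B(x))=j_p$, let $E$ be the set of the at most $2j_p$ positions that a carry enters or leaves. Group these $x$ according to their carries, their digits on $E$, and their digits at positions $\geq n$. We call the classes \emph{$p$-boxes}. Each is a translate of the set of elements of $G_p(n)$ whose digits vanish on $E$. It lies in a grid square of side $p^n$, and each such square contains $(\log N)^{O(1)}$ boxes. Define $q$-boxes likewise.

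A $p$-box meets $(\log N)^{O(1)}$ of the $q$-boxes. By~\eqref{eq:slice}, each intersection has at most $M^{s+o(1)}$ points. Taking $\eps=0$ proves the first assertion.

We shall show that the sum of $\chi(B^*(x))$ over the intersection of two boxes is $O(M^{s-\eta'})$, with $\eta'=\eta'(p,q)>0$. There are $O(N^{2\eps})$ relevant squares, and $O(N^\eps)$ of them meet the line $a+b=N$. The whole sum is then at most
\[N^{2\eps+(1-\eps)(s-\eta')+o(1)}+N^{s-\eps(s-1)+o(1)}.\]
Since $s>1$, a small $\eps>0$ gives the proposition.

Write $\chi=\chi_p\chi_q$, where by symmetry $\chi_p$ is nonprincipal. Up to a constant, $\chi(B^*(x))$ is the value of $\chi_p$ at the $p$-free part of $B(x)$ times the value of $\chi_q$ at the $q$-free part. On a box, each of these is a product of factors depending on $k$ consecutive digits, by~\eqref{eq:free}.

Using~\eqref{eq:threshold}, fix $\kappa\in(\Delta,\kappa_p)$, and take $K$ and $\eta$ from Proposition~\ref{prp:avoid}. Put $R=M^{1/2^K}$. Split $(n,m,1)$ into a lower window $W_0=(n_0,m_0,1)$ of size $R$ and an upper window $W$. The intersection of the boxes is described by an equation $z(\omega)=\text{constant}$. When the upper digits are fixed, the sum over the lower digits is, up to a unimodular factor, a value of
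\[\Sigma(t)=\sum_{\substack{(x,y)\in W_0\\x-y=t}}F(x)F'(y)\qquad(t\in\Z^2).\]
Here $F$ and $F'$ collect the factors involving lower digits, and they vanish unless the digits at the exceptional positions are zero. They depend only on the lowest $k$ upper digits in each base, so only $O(1)$ functions $\Sigma$ occur. By~\eqref{eq:slice}, $|\Sigma|\leq R^{s+o(1)}$.

We estimate $\|\Sigma\|_2$. Divide the base-$p$ positions into periods of length $\ell$, a large multiple of $20$. Let $I$ consist of the last $(1-\tau_p)\ell$ positions of each period. In each period contained in $[0,n_0)\setminus E$, call the positions outside $I$ \emph{active}, except for the first $k$ and the last $k$ of them. Fix all digits that are neither active nor in $I$. There are $R^{O(1/\ell)}$ ways to do this.

For each choice, $F$ is a product of one function of each active block and one function of the digits in $I$. The corresponding part of $\Sigma$ is a translate of a convolution $\Sigma_1*\Sigma_2$, where $\Sigma_1$ involves the active digits, and $\Sigma_2$ involves $y$ and the digits in $I$. Proposition~\ref{prp:block}, applied to each block, and Proposition~\ref{prp:flat}(b) give
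\[\|\widehat{\Sigma}_1\|_\infty\leq R^{\tau_pd_p-\kappa_p/2+O(1/\ell)},\qquad\|\Sigma_2\|_2\leq R^{(1-\tau_p)d_p+d_q-1+o(1)}.\]
By Plancherel's theorem, $\|\Sigma\|_2^2\leq R^{2s+2-\kappa_p+O(1/\ell)}$.

Put $g(p^{-n_0}t)=R^{-s}\max_\Sigma|\Sigma(t)|$ for $t\in\Z^2$, and $g=0$ elsewhere. For large $\ell$, this function satisfies the hypotheses of Proposition~\ref{prp:avoid}. The part of $W$ of size $R^{2^{i-1}}$ has slope $q^{m'}/p^{n'}$ with $p^{n'}\asymp R^{2^{i-1}}$. This fraction is in lowest terms, so the part is $\eta$-good for large $R$. The sum over the intersection of the boxes is therefore $O(R^{2^Ks-\eta})=O(M^{s-\eta/2^K})$.
\end{proof}

We turn to the lower bound.

\begin{proof}[Proof of Proposition~\ref{prp:density}]
(a) Restrict $\theta$ to a compact interval in $(0,\infty)$, and let $\phi$ be a first partial derivative of $\psi$. We claim that, for some $\eta>0$,
\begin{equation}\label{eq:grad}
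\|f_{n,\phi}^\theta\|_\infty\ll p^{-\eta n}\quad\text{outside a set of $\theta$ of measure $O(p^{-\eta n})$.}
\end{equation}
The vector $p^nZ_n^\theta$ is $z(\omega)$ for a uniform element of the window $(n,m(n),\theta_0)$, where $\theta_0=\theta p^n/q^{m(n)}$. Take $K$ from Proposition~\ref{prp:avoid} with $\kappa=0.2>\Delta$. Split off a lower window $W_0=(n_0,m_0,\theta_0)$ of size $R=p^{n/2^K}$, and put
\[g_0(t)=R^{-s}\sum_{\omega\in W_0}\phi(t-z(\omega)).\]
If $\lambda_p$ and $\lambda_q$ are the uniform laws on $G_p(n_0)$ and $G_q(m_0)$, then
\[\|g_0\|_2^2\ll R^4\int_{\R^2}|\widehat\phi(\xi)|^2\,|\widehat\lambda_p(\xi)|^2\,|\widehat\lambda_q(\theta_0\xi)|^2\,d\xi.\]

A strip of width $w\in[1,R]$ meets $O(R/w)$ grid squares of side $w$ in the support of $\lambda_q$, and so has mass $O((R/w)^{1-d_q})$. Majorize the interval of slopes by a nonnegative function with compactly supported Fourier transform. This gives
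\[\int|\widehat\lambda_q(\theta_0\xi)|^2\,d\theta\ll\bigl(R\min(1,|\xi|)\bigr)^{1-d_q}.\]
The transform $\widehat\phi$ decays rapidly and is $O(|\xi|)$ at zero. The integral of $|\widehat\lambda_p|^2$ over a unit square is $\asymp R^{-d_p}$. Hence $\int\|g_0\|_2^2\,d\theta\ll R^{3-s}$.

The same estimate holds for the derivatives of $g_0$. By Sobolev's inequality it also holds for $\sum_Q\sup_Q|g_0|^2$, summed over unit squares. Since $s>1.21$, this sum is at most $R^{1.795}$ outside a set of $\theta$ of measure $O(R^{-0.005})$. Also, for fixed $\eta'>0$, the upper windows are $\eta'$-good outside a set of measure $O(R^{-2\eta'})$. Applying Proposition~\ref{prp:avoid} to $g(t)=|g_0(p^{n_0}t)|\leq R^{o(1)}$ proves~\eqref{eq:grad}.

Write $f_n=f_{n,\psi}^\theta$, and assume $\eta<1$. By Borel--Cantelli, almost every $\theta$ satisfies $\|\nabla f_n\|_\infty\ll p^{n-\eta n}$. Put $h=p^{-n+\eta n/2}$ and $\psi_h(t)=h^{-2}\psi(t/h)$. Convolution with $\psi_h$ changes $f_n$ and $f_{n+1}$ by $O(p^{-\eta n/2})$. Both convolutions have the form $\E\,\psi_h(t-Z_n^\theta+O(p^{-n}))$. By~\eqref{eq:slice}, their difference is
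\[\ll p^{-n}h^{-3}\,\mathbb P(|Z_n^\theta-t|\ll h)\leq p^{-\eta n/2+o(n)}.\]
Thus $(f_n)$ converges uniformly, and its limit is the density of $Z^\theta$.

(b) We consider only those $\theta$ for which (a) holds at all the points $\theta p^kq^l$, $k,l\in\Z$. The function $f^\theta$ vanishes outside $(-\theta,1)^2$. Let $k,l\geq0$ and $\theta'=\theta p^kq^{-l}$. Conditioning on leading digits shows that, for $x\in p^{-k}G_p(k)$ and $y\in q^{-l}G_q(l)$,
\begin{equation}\label{eq:self}
f^{\theta'}\bigl(p^k(t-x+\theta y)\bigr)>0\quad\Longrightarrow\quad f^\theta(t)>0.
\end{equation}
Call $(\xi,\zeta)$ \emph{$\theta$-positive} if the conclusion of (b) holds for it. This property is $\Z^2$-periodic. We enlarge the set of positive points in three steps.

\emph{Step 1.} The support of $Z^\theta$ contains $[0,1]\times[-\theta,0]$, because the supports of $X$ and $Y$ contain the unit segments of both axes. By continuity and countability, there are intervals $I,J\subset(0,1)$ and a set $\Theta_0$ of positive measure such that all points of $I\times J$ are $\theta'$-positive for every $\theta'\in\Theta_0$.

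\emph{Step 2.} For almost every $\theta'$, the sequence $(p^w/\theta')_w$ is dense modulo $1$. So there is a finite set $\mathcal W$ of exponents, all with $p^w>\theta'+1$, such that the subset sums of $\{p^w/\theta':w\in\mathcal W\}$ meet every translate of $J$ modulo $1$. Shrinking $\Theta_0$, we may assume that it is compact, still has positive measure, and admits a single $\mathcal W$. Fix $k>\max\mathcal W$.

Let $\theta'\in\Theta_0$, $\xi'\in I$ and $\zeta\in\R$. Choose a sum $b$ of distinct powers $p^w$, $w\in\mathcal W$, with $\zeta+b/\theta'\in J+\Z$. Then
\[f^{\theta'}(\xi'-i,\;\theta'(j-\zeta)-b)>0\]
for some integers $i,j$. The support condition forces $0\leq i<\theta'+1$, whence $(i,b)\in G_p(k)$. Apply~\eqref{eq:self} with $l=0$. We find that, with $I_1=p^{-k}I$ and $\Theta_1=p^{-k}\Theta_0$, all points of $I_1\times\R$ are $\theta$-positive for every $\theta\in\Theta_1$.

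\emph{Step 3.} Almost every $\theta$ has the following property: for every $u\in\N$ and every open interval $V\subset(0,1)$ with rational endpoints, there are arbitrarily large $k,l$ with
\begin{equation}\label{eq:return}
\theta p^kq^{-l}\in\Theta_1,\qquad\theta p^kq^{-u}\in V+\Z.
\end{equation}
Otherwise there are $u,V,k_0$ and a bounded set $E$ of positive measure on which~\eqref{eq:return} fails for all $k,l\geq k_0$. Choose $\lambda>0$ with $|E\cap\lambda^{-1}\Theta_1|>0$, and let $k,l\to\infty$ with $p^kq^{-l}\to\lambda$. By continuity of dilation in $L^1$ and the Riemann--Lebesgue lemma, the measure of the set of $\theta\in E$ satisfying~\eqref{eq:return} tends to $|V|\,|E\cap\lambda^{-1}\Theta_1|>0$. This is a contradiction.

Fix such a $\theta$, and let $\xi\in\R$ and $\zeta\in[0,1)$. The standard base-$q$ expansion of $\zeta$ has infinitely many digits smaller than $q-1$. For a large $L$, choose widely spaced positions $u_1<\cdots<u_L=u$ of such digits. Prescribing base-$q$ digits in disjoint stretches gives an interval $V$ with
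\[\|q^{u-u_h}v-1/L\|<L^{-2}\qquad(v\in V,\ 1\leq h\leq L).\]
Take large $k,l$ satisfying~\eqref{eq:return}, and put $\theta'=\theta p^kq^{-l}$. If $L$ is large enough in terms of $I_1$, some subset sum $\alpha$ of the numbers $q^{-u_h}$ satisfies $p^k(\xi+\theta\alpha)\in I_1+\Z$. By Step~2 there are integers $i,j$ with
\[f^{\theta'}\bigl(p^k(\xi+\theta\alpha)-i,\;\theta'(j-q^l\zeta)\bigr)>0.\]
The support condition gives $\lfloor q^l\zeta\rfloor\leq j<q^l\zeta+1/\theta'$. For large $l$, the number $jq^{-l}$ therefore has the same first $u$ digits as $\zeta$. It follows that $y=(\alpha,jq^{-l})$ lies in $q^{-l}G_q(l)$. Write $i=p^ki_0+i_1$ with $0\leq i_1<p^k$, and apply~\eqref{eq:self} with $x=(i_1p^{-k},0)$. This gives $f^\theta(\xi-i_0,-\theta\zeta)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Let $P$ be a power of $p$, and let $Q=Q(P)$ be the largest power of $q$ not exceeding $P$. A \emph{cross of size $P$} is a point $(a,b)$ with $a,b\geq2P$, $Q\mid a$ and $P\mid b$, such that
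\[\nu_p(B(a+u,b))=j_p,\qquad\nu_q(B(a,b+u))=j_q\qquad(u\in\Z,\ |u|\leq2P).\]
A cross is also a cross of every smaller size, and it belongs to $\mathcal A(N)$ if $a+b<N$.

A \emph{$p$-tile of size $p^n$} is a set $x+G_p(n)$ with \emph{corner} $x\in p^n\N^2$ satisfying $\nu_p(B(x))=j_p$. All its points have valuation $j_p$, and it is a union of $p$-tiles of any smaller size. Define $q$-tiles likewise. Suppose that the bottom edge of a $p$-tile meets the left edge of a $q$-tile at a point whose distance from all four endpoints exceeds $2P$. Then this point is a cross of size $P$.

\emph{A first cross.} Choose large $a_0,b_0$ with $\nu_p(a_0+1)=j_p$, $\nu_q(b_0+1)=j_q$ and $\theta_*=(a_0+1/2)/b_0\in(0.6,0.9)$. Consider the tiles of sizes $p^n$ and $q^m$ with corners $p^n(a_0,1)$ and $q^m(b_0,1)$. If $q^m/p^n$ is close enough to $\theta_*$, their edges meet in a cross $(q^mb_0,p^n)$ of size $\gg p^n$. Since $\log p/\log q$ is irrational, the exponents $n$ for which such an $m$ exists have bounded gaps. Thus, for every large $N$, there is a cross with $a+b\leq N/2$ and of size $P_0$, where $N\ll P_0\leq N/100$.

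\emph{Multiplying crosses.} Choose $\psi$ in Proposition~\ref{prp:density} with support in
\[[1/3,2/3]\times[-2/(3q),-1/(3q)].\]
Let $\Theta(n)$ be the set of $\theta\in(1/q,1)$ such that
\[\sum_{i,j\in\Z}f_{n,\psi}^\theta(\xi-i,\theta(j-\zeta))>\frac1n\qquad\text{for all }(\xi,\zeta)\in\R^2.\]
By periodicity and compactness, $\Theta(n)$ is open. By Proposition~\ref{prp:density}, almost every $\theta\in(1/q,1)$ lies in $\Theta(n)$ for all large $n$.

Let $(a,b)$ be a cross of size $P\geq qp^n$ with $\theta=Q/P\in\Theta(n)$. Take $\xi=a/P$ and $\zeta=b/Q$. A nonzero term of the sum has $|iP-a|\leq2P$ and $|jQ-b|\leq2P$. It therefore corresponds to a $p$-tile with corner $(iP,b)$ and a $q$-tile with corner $(a,jQ)$. Subdivide them into tiles of sizes
\[P'=Pp^{-n},\qquad Q'=Qq^{-m(n)}>P'/q.\]
By the definition of $f_{n,\psi}^\theta$, we obtain $\gg p^{sn}/n$ pairs of subtiles whose corners $x,y$ satisfy $(y-x)/P'\in\operatorname{supp}\psi$. In each pair, the bottom edge of the $p$-tile meets the left edge of the $q$-tile at distance at least $P'/(3q)$ from the endpoints. Different pairs give different points.

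Fix $w$ with $p^w>6q$. We have found $\gg p^{sn}/n$ crosses of size $Pp^{-n-w}$, all within distance $3P$ of $(a,b)$ in the maximum norm. Crosses of size $P$ are $Q$-separated, so each new cross comes from $O(1)$ old ones. These implied constants do not depend on $n$.

\emph{Iteration.} Given $\eps>0$, choose $n$ so large that this step multiplies the number of crosses by at least $p^{(s-\eps)(n+w)}$, and that $\Theta(n)$ fills more than a proportion $1-\eps$ of $(1/q,1)$ in logarithmic measure. Starting from the first cross, pass through the sizes $P_t=P_0p^{-t(n+w)}$. When $Q(P_t)/P_t\notin\Theta(n)$, simply keep the crosses already found.

The numbers $\log(Q(P_t)/P_t)$ form an orbit of an irrational rotation modulo $\log q$. As $\Theta(n)$ is open, for large $N$ multiplication takes place in a proportion at least $1-2\eps$ of the steps, whatever the starting point. All crosses stay within distance $6P_0$ of the first one, and so lie in $\mathcal A(N)$. Hence
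\[|\mathcal A(N)|\gg_\eps N^{(s-\eps)(1-2\eps)}.\qedhere\]
\end{proof}

\end{document}
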